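\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\bf Exact quantum statistics in Snyder space and a second stage of
dimensional reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semiclassical counting predicts that an ideal gas in Snyder space keeps one of
its three degrees of freedom per particle at high temperature. We solve the
quantum problem for a spherical container of radius $R$. The energy levels are
given exactly by zeros of Gegenbauer polynomials. We prove that the number of
states with momentum at most $p$ differs from its Liouville value by no more
than $37(Rp)^2$, for every value of the minimal length $\beta$. This establishes
the reduction from $3$ to $1$ in the quantum theory. The total number of states
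is nevertheless finite, and asymptotic to $\frac{\pi^2-8}{16}(R/\beta)^4$. The
last degree of freedom therefore freezes too, near the temperature
$R^2/2m\beta^4$, and the full pattern is $3\to1\to0$. We find the scaling
function of the second crossover explicitly. Across it the specific heat tends
to zero and the equation of state changes from $PV=NT$ to $PV=\frac43NT$. For
power-law traps, we show that the semiclassical high temperature exponent is
correct if and only if the trap is no steeper than harmonic.
\begin{description}
\item[PACS numbers] 04.60.Bc, 05.30.-d, 02.40.Gh
\item[Key Words] Quantum Gravity Phenomenology, Snyder Space, Thermodynamics
\end{description}
\end{abstract}

\section{Introduction}
Many approaches to quantum gravity suggest that distances cannot be resolved
below the Planck length. Snyder's noncommutative spacetime \cite{Snyder} is an
early model of this idea, and its spatial part defines a rotationally invariant
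quantum mechanics with a minimal length $\beta$ \cite{Mignemi,LuStern}. A
minimal length should remove microstates at high energy. Thermodynamics then
offers a way to measure how many degrees of freedom survive.

Nozari, Hosseinzadeh and Gorji \cite{NHG} studied this question for the ideal
gas in Snyder space. Counting states with the deformed Liouville volume, they
found that the number of degrees of freedom per particle falls from $3$ to $1$.
They also obtained $PV=NT$, the bounds $\frac12\le C_V/N\le\frac32$, and
$\frac23\le w\le2$ for the equation of state parameter. Deformed phase space
measures are the usual tool in this subject \cite{Chang,Fityo}, and they are
expected to become exact at high temperature \cite{Fityo,HGNV}. For the Snyder
oscillator they give a reduction from $6$ to $4$ \cite{HGNV}. Recent work treats
Bose and Fermi gases with a different measure and kinetic energy \cite{IL}, and
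also crystals \cite{PW}. The covariant model, which we do not consider, has a
constant thermal dimension \cite{AGG}. To our knowledge, the density of states
of the three-dimensional Snyder gas has not been derived from the spectrum of a
particle in a container. The difficulty is that the coordinates do not commute,
so a wall cannot be imposed as a boundary condition.

We use two earlier ideas to overcome this. The first is that the squared radius
in Snyder space has a known discrete spectrum \cite{Romero,LuStern}. The second
is to define a wall by a spectral projector, as was done in the Moyal plane
\cite{SCGV} and for plates in anti-Snyder space \cite{FM}. The closest precedent
is the spherical well in $su(2)$ fuzzy space \cite{Chandra,SKG}, whose levels
are zeros of the same family of polynomials that appears below. In that model
the kinetic energy is bounded from the outset, and the number of states is
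proportional to the volume. A specific heat that vanishes at high temperature is
also known on the fuzzy sphere \cite{Huang}. In Snyder space, by contrast, the
kinetic energy is unbounded and the Liouville volume of a container is infinite.

In this paper we find the exact spectrum of the Snyder well and compare it with
the Liouville count, with an error bound that is uniform in all parameters. This
proves the result of \cite{NHG} and determines the temperature range in which it
holds. Above that range we find a second reduction, from $1$ to $0$, which the
Liouville volume does not detect.

Section 2 contains the spectrum, the count of microstates and the partition
function. Section 3 derives the thermodynamics and treats quantum gases and soft
walls. Section 4 gives the conclusions. We set $\hbar=c=k_B=1$.

\section{Quantum Statistical Mechanics in Snyder Space}
We first solve the one-particle problem and then count its levels. The standard
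properties of the Gegenbauer polynomials $C_n^{(\lambda)}$ and the Hermite
polynomials $H_n$ that we use can be found in \cite{Szego}.

\subsection{Kinematics and Dynamics}
The positions and momenta obey
\begin{equation}
[q_i,q_j]=i\beta^2J_{ij},\qquad [q_i,p_j]=i(\delta_{ij}+\beta^2p_ip_j),\qquad
[p_i,p_j]=0,
\end{equation}
where $J_{ij}$ generates rotations. Put $\beta p=\tan\chi$ and $z=\cos\chi$,
with $0\le\chi<\pi/2$. Momentum space is then a hemisphere of $S^3$ with measure
$\sin^2\chi\,d\chi\,d\Omega$. Lu and Stern \cite{LuStern} found two
representations, which we label by $\eta=0,1$. In each of them the functions
\begin{equation}\label{basis}
\sin^l\chi\;C_k^{(l+1)}(z)\,Y_{lm_l}(\Omega),\qquad k,l\ge0,\quad
k+l\equiv\eta\pmod 2,
\end{equation}
form an orthogonal basis of eigenfunctions of $q^2=q_iq_i$. The eigenvalues are
$\beta^2r_{lk}$, where
\begin{equation}\label{r}
r_{lk}=(k+l)(k+l+2)-l(l+1)=l(2k+1)+k(k+2).
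\end{equation}
Everything below holds for both values of $\eta$.

Let $\Pi_R$ be the spectral projector onto $q^2\le R^2$, and write
$\rho=R/\beta$ and $V=4\pi R^3/3$. The container is the limit $W\to\infty$ of
\begin{equation}
H_W=\frac{p^2}{2m}+W(1-\Pi_R).
\end{equation}
By the monotone convergence theorem for quadratic forms \cite{Simon}, this limit
exists in the strong resolvent sense. It is the form $\langle p^2\rangle/2m$
restricted to those vectors in the range of $\Pi_R$ on which the form is finite.
In ordinary space this construction gives the Dirichlet wall. We write the
levels as $E=p^2/2m$ and call $p$ the momentum of the level.

The problem separates into channels $(l,m_l)$. Call $k$ admissible if
$k+l\equiv\eta$ and $r_{lk}\le\rho^2$, and let $K=K(l)$ be the largest
admissible value. A channel with no admissible $k$ is empty. Let
${\mathcal P}_K$ be the space of polynomials in $z$ of degree at most $K$ and
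parity $(-1)^K$. By (\ref{basis}), the range of $\Pi_R$ in a channel consists of
the functions $\sin^l\chi\,f(z)Y_{lm_l}$ with $f\in{\mathcal P}_K$. The scalar
product is
\[
(f_1,f_2)=\int_0^1\bar f_1f_2\,(1-z^2)^{l+1/2}dz .
\]
Since $1+\beta^2p^2=z^{-2}$, the energy is finite exactly when $f(0)=0$. This
means that $f=z\tilde f$ with $\tilde f\in{\mathcal P}_{K-1}$.

Such an $f$ is an eigenvector with $1+\beta^2p^2=z_*^{-2}$ if and only if
$(z^2-z_*^2)\tilde f$ is orthogonal to ${\mathcal P}_{K-1}$. This polynomial
lies in ${\mathcal P}_{K+1}$, so it must be a multiple of $C_{K+1}^{(l+1)}$, and
$z_*$ must be a zero of the latter. Conversely, each positive zero gives the
eigenvector $f=z\,C_{K+1}^{(l+1)}(z)/(z^2-z_*^2)$. The complete spectrum is
therefore
\begin{equation}\label{spectrum}
\boxed{\;E=\frac{\tan^2\chi}{2m\beta^2},\qquad
C^{(l+1)}_{K(l)+1}(\cos\chi)=0,\qquad 0<\chi<\frac\pi2\;}
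\end{equation}
with multiplicity $2l+1$. Each channel has $\lfloor(K+1)/2\rfloor$ levels. For
$l=0$ they are $\beta p=\tan[j\pi/(K+2)]$, which gives the usual $p=j\pi/R$ as
$\beta\to0$.

The spectrum has a sharp upper edge. The two lowest Taylor coefficients of
$C^{(l+1)}_{K+1}$ give, for the sum over its positive zeros,
\[
\sum z_*^{-2}=\tfrac12(K+1)(K+2l+3)\quad(K\mbox{ odd}),\qquad
\sum z_*^{-2}=\tfrac16K(K+2l+4)\quad(K\mbox{ even}).
\]
Both are at most $2+\frac23r_{lK}$. This is immediate for even $K$, and for odd
$K$ the difference is $(K-1)(K-3+2l)/6\ge0$. Hence every level satisfies
\begin{equation}\label{pmax}
p^2\le\frac1{\beta^2}+\frac{2R^2}{3\beta^4}.
\end{equation}
Equality is attained, with $K=1$, whenever $\rho^2=3(l+1)$ and
$l+1\equiv\eta$. Thus the size of the container sets a maximal momentum,
although the free particle has none.

\subsection{Number of Microstates}
Let $\cN(p)$ be the number of levels with momentum at most $p$, counted with
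multiplicity. Its semiclassical value \cite{NHG} is
\begin{equation}\label{Nsc}
\cN^{\rm sc}(p)=\frac{V}{2\pi^2}\int_0^p\frac{p'^2dp'}{1+\beta^2p'^2}
=\frac{2\rho^3}{3\pi}\big(\beta p-\arctan\beta p\big),
\end{equation}
which grows without bound. The exact total $D=\cN(\infty)$ is finite. Indeed, a
channel has one level for each admissible $k\ge1$. For fixed $k$ with
$k(k+2)\le\rho^2$, the allowed $l$ have fixed parity and extend up to
$\rho^2/(2k+1)-O(k)$. Their multiplicities add up to
$\frac12\rho^4(2k+1)^{-2}+O(\rho^2)$. Summing over $k$, we find for large $\rho$
\begin{equation}\label{D}
\boxed{\;D=\frac{\pi^2-8}{16}\,\rho^4+O(\rho^3).\;}
\end{equation}
Including $k=0$ gives $\Tr\Pi_R=\pi^2\rho^4/16+O(\rho^3)$. The exponent $4$
arises because $q^2$ is an operator of Grushin type on the momentum hemisphere,
degenerate at the equator. Anomalous Weyl laws and boundary layers are known for
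such operators \cite{Grushin}.

We now prove that, for all $R,p,\beta>0$,
\begin{equation}\label{Weyl}
\boxed{\;\big|\cN(p)-\cN^{\rm sc}(p)\big|\le37\,(Rp)^2.\;}
\end{equation}
We have not tried to optimize the constant. The proof uses the classical Langer
substitution and Pr\"ufer phase, and has three steps.

\paragraph{Zeros of one polynomial.}
Let $n\ge1$, $\nu=l+\frac12$ and
\begin{equation}\label{a}
a^2=(n+\nu)(n+\nu+1)=\nu^2+r_{ln}+\tfrac12 .
\end{equation}
In the variable $t=\ln\tan(\chi/2)$, the function
$v=\sin^\nu\chi\,C_n^{(l+1)}(\cos\chi)$ satisfies
\[
v_{tt}+\omega^2v=0,\qquad\omega^2=a^2\sin^2\chi-\nu^2 .
\]
Both $v$ and $v_t$ are positive near $t=-\infty$, and they remain so while
$\omega^2\le0$. Every zero therefore has $\omega^2>0$, that is,
\begin{equation}\label{turning}
\nu^2<\big(r_{ln}+\tfrac12\big)\tan^2\chi .
\end{equation}
Beyond the turning point, define the action and a continuous phase by
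\[
s=\int\omega\,dt=\sigma(a,\chi)\equiv\int_0^\chi
\Big(a^2-\frac{\nu^2}{\sin^2\chi'}\Big)_+^{1/2}d\chi',\qquad
\tan\varphi=\frac{\omega v}{v_t},
\]
with $\varphi=0$ at $s=0$. Then
\begin{equation}\label{Prufer}
\frac{d\varphi}{ds}=1+g\sin2\varphi,\qquad
g=\frac{\omega_t}{2\omega^2}=\frac{(\omega^2+\nu^2)\cos\chi}{2\omega^3}.
\end{equation}
Both $g$ and $g\omega$ are nonnegative and decreasing up to $\chi=\pi/2$. Hence
$ds/d\omega=1/(2g\omega)$ is increasing, which gives $g\le1/(2s)$. We continue
(\ref{Prufer}) past $\chi=\pi/2$ with $g=0$.

At multiples of $\pi/2$ we have $d\varphi/ds=1$, so each of them is crossed only
once. Let $s_j$ be the point where $\varphi=j\pi$. The zeros of $v$ correspond
to $j=1,2,\dots$. Up to $s_{1/2}$ we have $d\varphi/ds\ge1$, so
$s_{1/2}\le\pi/2$. Between $s_{1/2}$ and $s_1$, the function
$\psi=\varphi-\pi/2$ obeys $1-\psi/s\le d\psi/ds\le1$. The left inequality says
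that $d(s\psi)/ds\ge s$, so $\psi\ge(s-s_{1/2})/2$. It follows that
$\pi/2\le s_1\le3\pi/2$.

Beyond $s_1$ we have $g\le1/\pi$, and for $j\ge1$
\[
s_{j+1}-s_j=\int_{j\pi}^{(j+1)\pi}\frac{d\varphi}{1+g\sin2\varphi}.
\]
For a lower bound we use $1/(1+x)\ge1-x$ and the monotonicity of $g$. For an
upper bound we use $g\sin2\varphi\ge g(s_{j+1/2})\sin2\varphi$. This gives
\[
\pi-g(s_j)+g(s_{j+1})\le s_{j+1}-s_j\le
\frac{\pi}{\sqrt{1-g(s_{j+1/2})^2}}\le\pi+\pi g(s_j)^2 .
\]
The lower bounds telescope to $s_j>(j-1)\pi$. Hence
$\sum_jg(s_j)^2\le\pi^{-2}+\frac1{24}<\frac12$, and the upper bounds give
$s_j<(j+1)\pi$. The number $J$ of zeros in $(0,\chi]$ thus satisfies
\begin{equation}\label{J}
\big|J-\sigma(a,\chi)/\pi\big|<2
\end{equation}
for all $n$, $l$ and $\chi<\pi/2$.

\paragraph{Levels in one channel.}
Fix $\tan\chi=\beta p$, put $b=\sqrt{\rho^2+\nu^2}$, and define for real
$\nu\ge0$
\[
I(\nu)=\frac{\sigma(b,\chi)}{\pi}
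=\frac1\pi\int_0^\chi\big(\rho^2-\nu^2\cot^2\chi'\big)_+^{1/2}d\chi' .
\]
The integrand of $\sigma$ is monotone in $a$, and
$\sigma(a,\pi/2)=\frac\pi2(a-\nu)$ for $a\ge\nu$. Therefore
$|\sigma(a,\chi)-\sigma(b,\chi)|\le\frac\pi2|a-b|$. The integrand of $I$ is
monotone in $\nu$, so the same argument gives
$|I(\nu)-I(\nu')|\le\frac12|\nu-\nu'|$.

Take $n=K+1$. From $r_{lK}\le\rho^2<r_{l,K+2}$ and
$\nu^2+r_{lk}=(k+\nu)^2+k+l$ we get $0\le b-K-\nu<\frac52$. Equation (\ref{a})
gives $1<a-K-\nu<\frac32$, so $|a-b|<\frac32$. By (\ref{J}), the number $J_l$ of
levels in the channel with momentum at most $p$ obeys
\begin{equation}\label{Jl}
\big|J_l-I(l+\tfrac12)\big|\le3 .
\end{equation}
This also holds in an empty channel. There $\rho^2<r_{l1}$, and so
$I\le(b-\nu)/2<\frac34$.

\paragraph{Sum over channels.}
Put $y=Rp$. Then $I(\nu)=0$ for $\nu\ge y$. If $J_l\ne0$, then $K\ge1$ and
$r_{l,K+1}+\frac12\le3r_{lK}\le3\rho^2$, so (\ref{turning}) gives
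$\nu<\sqrt3\,y$. For any $X$, at most $4X^2$ channels have $\nu<X$. Hence
(\ref{Jl}) yields
\[
\Big|\cN(p)-\sum_l(2l+1)I(l+\tfrac12)\Big|\le36y^2 .
\]
On the other hand, integrating over $\nu$ first,
\[
\int_0^\infty2\nu I(\nu)\,d\nu=\frac{2\rho^3}{3\pi}\int_0^\chi\tan^2\chi'\,d\chi'
=\cN^{\rm sc}(p).
\]
On $[l,l+1]$ this integral differs from $(2l+1)I(l+\frac12)$ by at most
$(2l+1)/4$, and only $l<y$ contribute. For $y\ge\frac12$ the total difference is
at most $\lceil y\rceil^2/4\le y^2$. For $y<\frac12$ the sum vanishes and
$\cN^{\rm sc}\le2y^3/9\pi\le y^2$. This proves (\ref{Weyl}).

\medskip
The relative error in (\ref{Weyl}) is small for $1/R\ll p\ll R/\beta^2$. The
proof also shows why the Liouville count fails at larger momenta. It assigns to
each channel a total of $(b-\nu)/2$ states, which is about $\rho^2/4\nu$ for
large $\nu$, and it adds these fractions over infinitely many channels. In the
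quantum theory, a channel with $l>\rho^2/3$ has no level at all.

It remains to describe the levels with $p$ of order $R/\beta^2$. Put
$\epsilon=\beta^4p^2/R^2$. We show that, for every continuous function $G$ on
$[0,\infty)$,
\begin{equation}\label{mu}
\boxed{\;\lim_{\rho\to\infty}\frac1{\rho^4}\sum_{\rm levels}G(\epsilon)
=\sum_{n=2}^\infty\ \sum_{\substack{h>0\\H_n(h)=0}}\
\int_{1/(2n+3)}^{1/(2n-1)}G\Big(\frac u{h^2}\Big)\,u\,du
\equiv\int G\,d\mu.\;}
\end{equation}
By (\ref{pmax}) the values of $\epsilon$ stay bounded, so we may take $G$ to be
bounded. Consider the channels with a fixed value of $n=K+1$. By (\ref{r}), the
variable $u=l/\rho^2$ runs over the interval in (\ref{mu}) in steps of
$2/\rho^2$, up to endpoint errors $O(\rho^{-2})$. The classical limit
$\lambda^{-n/2}C_n^{(\lambda)}(x/\sqrt\lambda)\to H_n(x)/n!$, as
$\lambda\to\infty$, gives $lz_*^2\to h^2$ for the corresponding zeros. Hence
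$\epsilon=(z_*^{-2}-1)/\rho^2=u/h^2+o(1)$, uniformly on the interval. With the
weights $(2l+1)/\rho^4$, these channels form a Riemann sum for the $n$-th term
of (\ref{mu}).

The limit may be taken term by term. Indeed, each $l$ contributes at most
$(2l+1)K\le r_{lK}\le\rho^2$ levels, and $K\ge K_0$ forces
$l\le\rho^2/(2K_0+1)$. The channels with $K\ge K_0$ therefore have total weight
at most $(2K_0+1)^{-1}+\rho^{-2}$. The $n$-th term on the right is $O(n^{-2})$.
Letting $\rho\to\infty$ and then $K_0\to\infty$ proves (\ref{mu}).

By (\ref{pmax}) and (\ref{D}), the measure $\mu$ is supported in $[0,\frac23]$
and has mass $(\pi^2-8)/16$. Its mean can also be found. Over the positive zeros
of $H_n$, the sum $\sum h^{-2}$ equals $n$ for even $n$ and $(n-1)/3$ for odd
$n$. Summation by parts then gives
\[
\int\epsilon\,d\mu=\frac23\sum_{j\ge1}\frac1{(4j-1)^3}
+\frac29\sum_{j\ge1}\frac1{(4j+1)^3}=\frac{56\zeta(3)-\pi^3-32}{144},
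\]
so the mean value of $\epsilon$ is
\begin{equation}\label{mean}
\bar\epsilon=\frac{56\zeta(3)-\pi^3-32}{9(\pi^2-8)}\approx0.256 .
\end{equation}

\subsection{Partition Function}
As in \cite{NHG}, we take $N$ noninteracting particles with Maxwell-Boltzmann
statistics, so that $\cZ_N=\cZ_1^N/N!$. The problem has three temperature
scales,
\begin{equation}
T_0=\frac1{2mR^2},\qquad T_1=\frac1{2m\beta^2},\qquad
T_2=\frac{R^2}{2m\beta^4}=\frac{T_1^2}{T_0}.
\end{equation}
Here $T_0$ is the usual finite size scale, and at $T_1$ the thermal wavelength
is of order $\beta$. The scale $T_2$ has no semiclassical counterpart. To treat
$\cZ_1$ together with its derivatives, define
\[
M_i=\sum_{\rm levels}(E/T)^ie^{-E/T},\qquad i=0,1,2,\qquad M_0=\cZ_1 .
\]
The semiclassical values follow from (\ref{Nsc}):
\begin{equation}\label{Msc}
M_i^{\rm sc}=\frac1{3\pi}\Big(\frac T{T_0}\Big)^{3/2}\int_0^\infty
\frac{x^{i+1/2}e^{-x}\,dx}{1+xT/T_1}\asymp\frac{(T/T_0)^{3/2}}{1+T/T_1}.
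\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between positive
constants. Integration by parts and (\ref{Weyl}) give
\begin{equation}\label{Merr}
|M_i-M_i^{\rm sc}|\le37\,\frac T{T_0}\int_0^\infty
x\,\big|(x^ie^{-x})'\big|\,dx\le370\,\frac T{T_0}.
\end{equation}
Dividing by (\ref{Msc}), we obtain
\begin{equation}\label{window}
\frac{M_i}{M_i^{\rm sc}}=1+O(\delta),\qquad
\delta=\sqrt{\frac{T_0}T}+\sqrt{\frac T{T_2}},
\end{equation}
with an absolute implied constant. The Liouville partition function is therefore
accurate throughout the window $T_0\ll T\ll T_2$. In particular, it becomes
exact as $R\to\infty$ at fixed $T$.

If instead $\rho\to\infty$ at fixed $\tau=T/T_2$, then $E/T=\epsilon/\tau$, and
(\ref{mu}) gives
\begin{equation}\label{Phi}
\frac{M_i}{\rho^4}\longrightarrow\Phi_i(\tau)
=\int(\epsilon/\tau)^ie^{-\epsilon/\tau}d\mu(\epsilon).
\end{equation}
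The convergence is locally uniform in $\tau>0$, because the integrands are
equicontinuous. Taking the same limit in (\ref{Msc}) and (\ref{Merr}), with
$T/T_0=\tau\rho^4$ and $T/T_1=\tau\rho^2$, shows that
\begin{equation}\label{small}
\Phi_i(\tau)=\frac{\Gamma(i+\frac12)}{3\pi}\sqrt\tau+O(\tau).
\end{equation}
The first term is the semiclassical result. Since $\Phi_0$ is bounded while this
term is not, $T_2$ is the true upper end of the window.

\section{Thermodynamics of Ideal Gas}
We now derive the thermodynamic quantities from (\ref{window}) and (\ref{Phi}).

\subsection{Internal Energy and Specific Heat}
Following \cite{NHG}, we measure the number of degrees of freedom per particle
by equipartition. Either the energy or the specific heat can be used:
\begin{equation}\label{d}
d_U=\frac{2U}{NT}=\frac{2M_1}{M_0},\qquad
d_C=\frac{2C_V}N=2\bigg[\frac{M_2}{M_0}-\frac{M_1^2}{M_0^2}\bigg].
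\end{equation}
Let $d$ stand for either quantity. Replacing $M_i$ by $M_i^{\rm sc}$ defines
$d^{\rm sc}(T/T_1)$, the function studied in \cite{NHG}. By (\ref{Msc}) it is
bounded, and it tends to $3$ for $T\ll T_1$ and to $1$ for $T\gg T_1$. Replacing
$M_i$ by $\Phi_i$ defines a second continuous function $d^*(\tau)$, which has no
free parameter. From (\ref{small}) and the bounded support of $\mu$,
\begin{equation}\label{dstar}
d^*=1+O(\sqrt\tau)\quad(\tau\to0),\qquad
d_U^*\sim\frac{2\bar\epsilon}\tau,\quad d_C^*=O(\tau^{-2})\quad(\tau\to\infty).
\end{equation}
Moreover, (\ref{pmax}) bounds the mean and the variance of the energy. For every
$R$ and $T$,
\begin{equation}\label{bounds}
\frac UN\le T_1+\frac23T_2,\qquad
\frac{C_V}N\le\frac{(T_1+\frac23T_2)^2}{4T^2}.
\end{equation}

These facts combine into one formula for all temperatures above the finite size
scale. If $\rho\to\infty$ and $T/T_0\to\infty$, at any relative rate, then
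\begin{equation}\label{main}
\boxed{\;d=d^{\rm sc}(T/T_1)\;d^*(T/T_2)+o(1).\;}
\end{equation}
It suffices to check this along sequences on which $\tau$ has a limit in
$[0,\infty]$. If $\tau\to0$, then $d-d^{\rm sc}\to0$ by (\ref{window}), and
$d^*\to1$. If the limit is finite and positive, then $d-d^*\to0$ by (\ref{Phi}),
and $d^{\rm sc}\to1$. If $\tau\to\infty$, both sides tend to zero by
(\ref{dstar}) and (\ref{bounds}).

Equation (\ref{main}) is our main result. The first factor takes the number of
degrees of freedom from $3$ to $1$ near $T_1$. The second takes it from $1$ to
$0$ near $T_2$. The one-dimensional regime is thus a plateau, whose ends have
the temperature ratio $(R/\beta)^2$. Above it, the energy of a large container
saturates at
\begin{equation}
U\simeq\bar\epsilon\,NT_2\approx0.128\,\frac{NR^2}{m\beta^4}.
\end{equation}
The bound $C_V\ge N/2$ eventually fails in every container, and the limits of
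large volume and high temperature do not commute:
\begin{equation}
\lim_{T\to\infty}\lim_{R\to\infty}\frac{C_V}N=\frac12,\qquad
\lim_{R\to\infty}\lim_{T\to\infty}\frac{C_V}N=0 .
\end{equation}

\subsection{Pressure and Equation of State}
Because $q^2$ has a discrete spectrum, the free energy is a step function of
$R$. We therefore define the pressure through a dilation that is small but spans
many steps,
\[
\frac{PV}{NT}=\lim_{\gamma\to1}\ \lim_{\rho\to\infty}\
\frac{\ln\cZ_1(\gamma R,T)-\ln\cZ_1(R,T)}{3\ln\gamma}.
\]
Inside the window, where $\delta\to0$, the ratio of the two partition functions
tends to $\gamma^3$. This gives $PV=NT$. At fixed $\tau$ the ratio tends to
$\gamma^4\Phi_0(\tau/\gamma^2)/\Phi_0(\tau)$. Since $\tau\Phi_0'=\Phi_1$, we
find throughout the second crossover
\begin{equation}\label{eos}
\frac{PV}{NT}=\frac{4-d_U^*(\tau)}3,\qquad\mbox{or equivalently}\qquad
3PV+2U=4NT .
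\end{equation}
The equation of state therefore passes from $PV=NT$ to $PV=\frac43NT$. The
parameter $w=PV/U$ becomes
\begin{equation}
w=\frac{2(4-d_U^*)}{3d_U^*}.
\end{equation}
It tends to $2$ as $\tau\to0$, which is the largest semiclassical value, and it
grows like $4\tau/3\bar\epsilon$ at large $\tau$.

\subsection{Entropy}
With Stirling's formula, the entropy is $S/N=1+\ln(\cZ_1/N)+d_U/2$. On the
plateau it grows like $\frac12\ln T$, and semiclassically this growth never
ends. The exact one-particle entropy is at most $\ln D$, and it approaches this
value as $T\to\infty$. For large $\rho$, the entropy thus increases to the
finite limit
\begin{equation}
\frac{S_{\max}}N=1+\ln\bigg[\frac{(\pi^2-8)R^4}{16N\beta^4}\bigg]+O(\beta/R).
\end{equation}
The number of states available to a particle scales as $V^{4/3}$. This is the
origin of the factor $\frac43$ in the equation of state.

\subsection{Quantum Gases and Soft Walls}
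The counting results do not depend on the statistics. For any smooth, decreasing
and rapidly decaying function $F(p)$, equation (\ref{Weyl}) gives
\[
\Big|\sum_{\rm levels}F-\int F\,d\cN^{\rm sc}\Big|
\le74R^2\int_0^\infty pF(p)\,dp .
\]
This controls the grand potential of fermions, and that of bosons with fugacity
below one. By (\ref{D}), the container holds at most $D$ spinless fermions.

As an example, give each mode the energy $p$, as for a massless scalar field,
and take $F=p/(e^{p/T}-1)$. The error in the energy is then $O(R^2T^3)$. Using
(\ref{Nsc}) in the first two ranges below and (\ref{pmax}) in the third, we find
for $\rho\gg1$
\begin{equation}
U\simeq\left\{\begin{array}{ll}
\pi^2VT^4/30, & 1/R\ll T\ll1/\beta,\\[3pt]
VT^2/12\beta^2, & 1/\beta\ll T\ll R/\beta^2,\\[3pt]
DT, & T\gg R/\beta^2 .
\end{array}\right.
\end{equation}
These are the Stefan-Boltzmann laws $U\propto T^{d+1}$ for $d=3$, $1$ and $0$.

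The failure of the Liouville count does not require a hard wall either. Consider
$H=p^2/2m+\kappa|q|^\alpha$, defined as a sum of forms, with $\kappa,\alpha>0$.
The Liouville volume gives $\cZ_1\asymp T^{1/2+3/\alpha}$ at high temperature.
We show that the exact behavior is
\begin{equation}\label{soft}
\Tr e^{-H/T}\asymp T^{\,\min\{1/2+3/\alpha,\;4/\alpha\}}\qquad(T\to\infty),
\end{equation}
with constants independent of $T$. Put $\theta=T/T_1$, and define radii $R_j$ by
$\kappa R_j^\alpha=jT$. Then (\ref{soft}) says that the trace is comparable to
\[
B(\rho)=\min\{\rho^3\sqrt\theta,\ \rho^4\}\qquad\mbox{at }\rho=R_1/\beta .
\]

For the lower bound, use the states of the well of radius $R_1$ as trial states.
The potential is at most $T$ on them. The min-max principle then gives
$\Tr e^{-H/T}\ge e^{-2}\cN(p)$ whenever $\beta p\le\sqrt\theta$. For
$1\le\beta p\le\rho/1000$, equations (\ref{Nsc}) and (\ref{Weyl}) give
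$\cN(p)\ge(0.045-0.037)\rho^3\beta p$. The choice
$\beta p=\min\{\sqrt\theta,\rho/1000\}$ proves the lower bound.

For the upper bound we use the Golden-Thompson inequality
$\Tr e^{-A_1-A_2}\le\Tr(e^{-A_1}e^{-A_2})$ \cite{SimonBook}. Domain questions
are avoided by truncating the kinetic energy from above and then removing the
truncation. Since $e^{-\kappa|q|^\alpha/T}\le\sum_{j\ge1}e^{1-j}\Pi_{R_j}$ and
$R_j=j^{1/\alpha}R_1$, it is enough to prove
\begin{equation}\label{local}
\Tr\big(\Pi_R\,e^{-p^2/2mT}\big)=O\big(B(\rho)\big)\qquad(\rho,\theta\ge1).
\end{equation}
The bound $O(\rho^4)$ follows from the rank of $\Pi_R$. For the other bound,
note that
\[
e^{-p^2/2mT}\le F\equiv\frac1{1+p^2/2mT}=\frac{\theta z^2}{1+(\theta-1)z^2},
\]
and that $F$ is concave in $z^2$. By Jensen's inequality, $\Tr(\Pi_RF)$ is at
most the sum of $F$ over the eigenvalues of $\Pi_Rz^2\Pi_R$ on the range of
$\Pi_R$. The argument leading to (\ref{spectrum}), applied to ${\mathcal P}_K$,
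identifies these eigenvalues with the squared positive zeros of
$C_{K+2}^{(l+1)}$.

Let $\cN'(p)$ count these zeros up to momentum $p$. By interlacing, each channel
has at most $J_l+1$ of them. By (\ref{turning}) and $r_{l,K+2}\le5r_{lK}+8$,
only channels with $\nu^2<14(Rp)^2$ contribute. Hence
\[
\cN'(p)\le\cN(p)+56(Rp)^2\le\rho^3\beta p+93\rho^2(\beta p)^2 .
\]
We use this for $\beta p\le\rho$, and $\cN'\le\Tr\Pi_R$ otherwise. In both cases
$\cN'=O(\rho^3\beta p)$. Integration by parts now gives
$\int F\,d\cN'=O(\rho^3\sqrt\theta)$. This proves (\ref{local}), and with it
(\ref{soft}).

Since $d_U=2\,\partial\ln\cZ_1/\partial\ln T$, the number of degrees of freedom
averaged over $\ln T$ tends to $\min\{1+6/\alpha,\,8/\alpha\}$. The
semiclassical value $1+6/\alpha$ is correct exactly when $\alpha\le2$. The value
$4$ found for the oscillator in \cite{HGNV} is the borderline case, and the
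limit $\alpha\to\infty$ reproduces the value $0$ of the hard wall.

\section{Summary and Conclusions}
We have solved the spherical well in Snyder space and derived the thermodynamics
of the ideal gas from its spectrum. For $R\gg\beta$ there are three regimes,
with the following leading behavior.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\hline
 & $T_0\ll T\ll T_1$ & $T_1\ll T\ll T_2$ & $T\gg T_2$\\
\hline
$\cZ_1$ & $V(mT/2\pi)^{3/2}$ & $\frac13\rho^3\sqrt{T/\pi T_1}$ &
$\frac{\pi^2-8}{16}\rho^4$\\
$U/N$ & $\frac32T$ & $\frac12T$ & $\bar\epsilon\,T_2$\\
$PV/NT$ & $1$ & $1$ & $\frac43$\\
Degrees of freedom & $3$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
The first two regimes were predicted semiclassically in \cite{NHG}. Here they
follow from the quantum theory, with the error estimate (\ref{window}). The
third regime and the crossover into it lie beyond the Liouville approximation.
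They arise because a finite container imposes a maximal momentum of order
$R/\beta^2$, so that the infrared scale $T_0$ fixes the ultraviolet scale
$T_2=T_1^2/T_0$.

These statements concern noninteracting particles with spherical confinement in
the spatial Snyder model, with gravity neglected. The numerical coefficients may
depend on the shape of the container, and for a macroscopic container $T_2$ lies
far above $T_1$. Within the model, the Liouville volume gives the correct
infinite volume limit at every temperature. It gives the wrong high temperature
limit in every spherical container, and in every power-law trap steeper than the
harmonic one.

\end{document}
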